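\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sG}{\mathfrak{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cNG}{\mathcal{NG}}
\newcommand{\cNP}{\mathcal{NP}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\pV}{\overline{V}}
\newcommand{\pR}{\overline{\mathcal{R}}}
\newcommand{\we}{\wedge}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Resonance varieties and the graph of a weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{resonance variety, Orlik--Solomon algebra, matroid, neighborly partition, line complex, Hessian arrangement}
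\subjclass[2020]{14N20, 05B35, 52C35}

\begin{abstract}
Falk decomposed the degree-one resonance variety of an arrangement into pieces indexed by neighborly graphs, and showed that over a field each piece is swept out by the lines meeting a family of linear subspaces. We give a short proof that starts from the presentation of the Orlik--Solomon algebra and quotes no other result. A single graph, attached to a weight over any commutative ring, yields the decomposition over rings, its refinement over domains, and the decomposition of the higher strata.

We also determine by hand the nonlinear resonance component of the Hessian arrangement in characteristic three. It is the variety of reducible plane conics through a point.
\end{abstract}

\maketitle

\section{Resonance varieties and line complexes}

The degree-one resonance variety $\cR^1$ of a hyperplane arrangement records the pairs of degree-one cohomology classes of the complement whose product vanishes. It was introduced in \cite{F97}, together with the neighborly partitions that govern it. Over $\mathbb C$ it is the tangent cone to the first characteristic variety \cite{CS}. Its components are then linear and meet only at the origin \cite{LY}, and they are described by multinets \cite{FY}. Resonance in positive characteristic behaves differently \cite{MS,Suc}, and Suciu asked whether the components remain linear.

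Falk's structure theorem \cite{F04} describes $\cR^1$ for all coefficients. Over a commutative ring, $\cR^1$ is a union of sets $V^1(\Gamma,R)$ indexed by neighborly graphs $\Gamma$. Over a domain one needs only the graphs that come from neighborly partitions of submatroids, and each stratum $\cR^1_k$ decomposes in the same way. Over a field, the projective image of $V^1(\Gamma,R)$ is the union of the lines in an intersection of special Schubert varieties. These are Theorems 3.12 and 3.13 and Corollaries 3.18 and 4.2 of \cite{F04}. The field case was revised in \cite{F07} and is surveyed in \cite{F10}. The Grassmannian description has also been used for computation \cite{LS}.

The proofs in \cite{F04} and \cite{F07} solve the rank-two case, pass to higher rank by Brieskorn's decomposition of the Orlik--Solomon algebra, and attach a graph to a \emph{pair} of weights. The graph of a pair need not account for all the partners of a weight. To reach the strata $\cR^1_k$, both papers therefore introduce a ``generic partner,'' prove that one exists over a large enough field extension, and then descend to the original coefficients. The version over rings also uses a theorem on linear dependence in the presence of zero divisors.

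\medskip
We prove the whole theorem without these steps. We join $i$ to $j$ when the $ij$-minor of $[\lambda\,|\,\eta]$ vanishes for \emph{every} partner $\eta$ of $\lambda$. Over a domain this is Falk's graph $\Gamma_\lambda$, but the definition involves no choice and makes sense over any ring. A one-line identity shows that $\Gamma_\lambda$ accounts for all partners of $\lambda$, which \cite{F04} proves only for domains. The three decomposition theorems then have one proof.

Here is the plan, with the ideas we borrow. Section~\ref{sec:pairs} gives equations for the vanishing of a product. The equations are known (\cite[Theorems 3.1 and 3.5]{F04}; see also \cite{Mar}). We obtain them directly from the standard contracting homotopy of the exterior algebra, without a basis of the Orlik--Solomon algebra. Section~\ref{sec:decomp} proves the decomposition. Grouping coordinates by proportionality goes back to \cite{F97}, and the check of neighborliness adapts the one for pairs in \cite{F04}. Section~\ref{sec:lines} passes to line complexes by Falk's argument, which needs no change.

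Section~\ref{sec:hessian} treats the principal application, the negative answer to Suciu's question. In \cite[Example 5.10]{F04} the Hessian arrangement in characteristic three is shown to give an irreducible cubic threefold by a \emph{Macaulay2} computation. The accompanying Schubert calculus assumes an unproved transversality and does not give irreducibility. We find the equation of the cubic and its ruling by factoring binary forms, and we prove that it is an irreducible component of $\cR^1$.

\section{Vanishing products over commutative rings}
\label{sec:pairs}

Let $\sG$ be a simple matroid on $[n]$, for instance the matroid of an arrangement of $n$ hyperplanes. A \emph{line} of $\sG$ is a flat of rank two, and it is \emph{trivial} if it has two points. Any two points lie on exactly one line. The smallest possible circuits are the three-element subsets of lines.

Let $R$ be a commutative ring with $1\ne0$, and let $E$ be the exterior algebra over $R$ on $e_1,\dots,e_n$. Let $\partial$ be the antiderivation of $E$ with $\partial e_i=1$; it satisfies $\partial^2=0$. The \emph{Orlik--Solomon algebra} is $E/I$, where $I$ is generated by the elements $\partial e_C$, for $C$ a circuit \cite{OT}. We identify $E^1$ with $R^n$ and call its elements \emph{weights}. Products are always taken in $E$. Weights $\lambda$ and $\eta$ are \emph{parallel} if $\lambda\we\eta=0$, that is, if all the minors
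\[
[ij]_\eta=\lambda_i\eta_j-\lambda_j\eta_i
\]
vanish. We omit $\lambda$ from this notation.

\begin{definition}
Put $Z(\lambda)=\{\eta\in R^n\mid \lambda\we\eta\in I\}$. The \emph{resonance variety} is
\[
\cR^1(\sG,R)=\{\lambda\in R^n \mid \text{some $\eta\in Z(\lambda)$ is not parallel to $\lambda$}\}.
\]
If $R$ is a domain and $k\ge1$, put $\cR^1_k(\sG,R)=\{\lambda\in R^n\mid \rank Z(\lambda)>k\}$.
\end{definition}

The rank of a submodule of $R^n$ is the dimension of its span over the fraction field $F$. Clearing denominators shows that $\rank Z(\lambda)$ is the dimension of the corresponding space defined over $F$, so this definition agrees with that of \cite{F04}.

For $\omega\in E$ and $X\subseteq[n]$, let $\omega(X)$ be the result of setting $e_i=0$ for all $i\notin X$. For a weight $\xi$, put $\xi_X=\sum_{i\in X}\xi_i$, so that $\partial(\xi(X))=\xi_X$.

\begin{lemma}
\label{lem:eq}
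A weight $\eta$ lies in $Z(\lambda)$ if and only if every line $X$ satisfies
\begin{equation}
\label{eq:line}
\lambda_X\,\eta(X)=\eta_X\,\lambda(X).
\end{equation}
In coordinates, \eqref{eq:line} says that
\begin{equation}
\label{eq:sum}
\sum_{i\in X}\,[ij]_\eta=0\qquad\text{for each } j\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\lambda\we\eta$. Then $\omega=\sum_X\omega(X)$, summed over the lines, and \eqref{eq:line} says that $\partial(\omega(X))=0$. Suppose $\omega\in I$. Then $\omega$ is a linear combination of elements $\partial e_C$, with each $C$ a triple on some line. All terms of $\partial e_C$ belong to that line, so each $\omega(X)$ is a boundary and $\partial(\omega(X))=0$. Conversely, suppose $\partial(\omega(X))=0$ and choose $i\in X$. Then $\omega(X)=\partial(e_i\we\omega(X))$, which lies in $I$ because every triple in $X$ is a circuit.
\end{proof}

\section{Decomposition of $\cR^1$ by neighborly graphs}
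\label{sec:decomp}

We first recall the terms of the theorem from \cite{F04}.

\subsection*{Neighborly graphs and their components}
All graphs have vertex set $[n]$. A \emph{clique} is a set of pairwise adjacent vertices, a \emph{block} is a maximal clique, and a \emph{cone vertex} is a vertex adjacent to all the others.

\begin{definition}
\label{def:neighborly}
A graph $\Gamma$ is \emph{neighborly} if a line $X$ is a clique whenever $X-\{i\}$ is a clique for some $i\in X$.
\end{definition}

In particular, trivial lines are edges of a neighborly graph. If adjacency is transitive on the non-cone vertices, then $\Gamma$ amounts to a partition of those vertices. In that case $\Gamma$ is neighborly exactly when the partition is a neighborly partition of the submatroid on them. See Remark~\ref{rem:wording} for the wording of the definition.

For a neighborly graph $\Gamma$, let $\cX_\Gamma$ be the set of lines that are not cliques. Counting $0$ as a zero divisor, put
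\[
K(\Gamma,R)=\{\xi\in R^n\mid \xi_X\text{ is a zero divisor for all }X\in\cX_\Gamma\}.
\]
For $\lambda\in K(\Gamma,R)$, let $Z_\Gamma(\lambda)$ consist of the $\eta\in K(\Gamma,R)$ such that \eqref{eq:line} holds for every $X\in\cX_\Gamma$, and $[ij]_\eta=0$ for every edge $\{i,j\}$. Over a domain, $K(\Gamma,R)$ is cut out by the linear equations $\xi_X=0$, and the first of these two conditions is automatic. The \emph{combinatorial components} are
\begin{align*}
V^1(\Gamma,R)&=\{\lambda\in K(\Gamma,R)\mid\text{some $\eta\in Z_\Gamma(\lambda)$ is not parallel to $\lambda$}\},\\
V^1_k(\Gamma,R)&=\{\lambda\in K(\Gamma,R)\mid \rank Z_\Gamma(\lambda)>k\}\qquad(R\text{ a domain}).
\end{align*}
Let $\cNG(\sG,R)$ be the set of neighborly graphs for which $K(\Gamma,R)$ contains two non-parallel weights. Let $\cNP(\sG,R)$ consist of those among them that are transitive on non-cone vertices.

On a line that is a clique, every term of \eqref{eq:sum} vanishes for $\eta\in Z_\Gamma(\lambda)$. So Lemma~\ref{lem:eq} gives
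\begin{equation}
\label{eq:easy}
Z_\Gamma(\lambda)\subseteq Z(\lambda).
\end{equation}

\subsection*{The graph of a weight}
For $\lambda\in R^n$, let $\Gamma_\lambda$ be the graph in which $\{i,j\}$ is an edge when $[ij]_\eta=0$ for all $\eta\in Z(\lambda)$.

\begin{theorem}
\label{thm:graph}
Let $R$ be any commutative ring, $\lambda\in R^n$, and $\Gamma=\Gamma_\lambda$.
\begin{enumerate}
\item $\Gamma$ is neighborly.
\item $\lambda\in K(\Gamma,R)$ and $Z_\Gamma(\lambda)=Z(\lambda)$.
\item If $R$ is a domain, then $\Gamma$ is transitive on non-cone vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ be a line with $X-\{i\}$ a clique. For $j\in X-\{i\}$ and $\eta\in Z(\lambda)$, the sum \eqref{eq:sum} reduces to the single term $[ij]_\eta$. Hence $\{i,j\}$ is an edge.

(2) Let $X\in\cX_\Gamma$. By the definition of $\Gamma$, some $\mu\in Z(\lambda)$ has $\lambda(X)\we\mu(X)\ne0$. For any $\eta\in Z(\lambda)$, applying \eqref{eq:line} to $\eta$, to $\mu$, and to $\eta$ again gives
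\[
\eta_X^2\,\lambda(X)\we\mu(X)
=\eta_X\lambda_X\,\eta(X)\we\mu(X)
=\eta_X\mu_X\,\eta(X)\we\lambda(X)=0.
\]
Thus $\eta_X^2$ is a zero divisor, and so is $\eta_X$. This shows that $\lambda\in Z(\lambda)\subseteq K(\Gamma,R)$. The other conditions defining $Z_\Gamma(\lambda)$ hold on $Z(\lambda)$, by Lemma~\ref{lem:eq} and the definition of $\Gamma$. The reverse inclusion is \eqref{eq:easy}.

(3) If the $i$th coordinate vanishes on all of $Z(\lambda)$, then $i$ is a cone vertex. Give each other vertex $i$ a \emph{slope}: the function $\eta\mapsto\eta_i/\lambda_i$ from $Z(\lambda)$ to the fraction field if $\lambda_i\ne0$, and the symbol $\infty$ if $\lambda_i=0$. Two such vertices are adjacent exactly when their slopes are equal.
\end{proof}

\subsection*{The decomposition}

\begin{theorem}[Falk]
\label{thm:decomp}
For every commutative ring $R$,
\[
\cR^1(\sG,R)=\bigcup_{\Gamma\in\cNG(\sG,R)}V^1(\Gamma,R).
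\]
If $R$ is a domain, the union may be restricted to $\cNP(\sG,R)$, and for every $k\ge1$,
\[
\cR^1_k(\sG,R)=\bigcup_{\Gamma\in\cNP(\sG,R)}V^1_k(\Gamma,R).
\]
\end{theorem}

\begin{proof}
In each equation the two sides impose the same condition, on $Z(\lambda)$ on the left and on $Z_\Gamma(\lambda)$ on the right. So the right side lies in the left by \eqref{eq:easy}. For $\lambda$ on the left, take $\Gamma=\Gamma_\lambda$ and apply Theorem~\ref{thm:graph}. This graph belongs to the index set, because $Z(\lambda)\subseteq K(\Gamma,R)$ contains two non-parallel weights.
\end{proof}

\begin{remark}
The graph $\Gamma_\lambda$ need not be the graph of any one pair $(\lambda,\eta)$. Take a four-point line, $R=\bF_2$, and $\lambda=(1,1,1,1)$. Then $Z(\lambda)$ is the space of weights with sum zero, and $\Gamma_\lambda$ has no edges. Yet every $\eta\in\bF_2^4$ has two equal coordinates, and hence a vanishing minor. This is why generic partners require a field extension.
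\end{remark}

\begin{remark}
\label{rem:wording}
Definition 3.7 of \cite{F04} is worded with blocks $S$: it asks that $|X\cap S|\ge|X|-1$ imply $X\subseteq S$. This agrees with Definition~\ref{def:neighborly} when the blocks are disjoint. In general, Definition~\ref{def:neighborly} is the property that is proved and used in \cite{F04}, and it is the one the theorem requires. Indeed, for a three-point line together with a fourth point off it, the wording with blocks allows only the complete graph. That graph has empty $V^1$, although $(1,-1,0,0)$ is resonant.
\end{remark}

\section{The ruling of $V^1(\Gamma,R)$}
\label{sec:lines}

In this section $R$ is any field. Fix $\Gamma\in\cNG(\sG,R)$ and put $K=K(\Gamma,R)$. We denote projective images by bars, and write $\pV(\Gamma)$ and $\pR^1$ for those of $V^1(\Gamma,R)$ and $\cR^1(\sG,R)$. Each block $S$ of $\Gamma$ has a \emph{directrix}
\[
D_S=\{\xi\in K\mid\xi(S)=0\}.
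\]
The projective lines in $\overline K$ that meet $\overline D_S$ form, by definition, a special Schubert variety in the Grassmannian (empty if $D_S=0$). Let $\sL(\cD_\Gamma)$ be the intersection of these varieties over all blocks. Its \emph{carrier} $|\sL(\cD_\Gamma)|$ is the union of its lines.

\begin{theorem}[Falk]
\label{thm:lines}
Non-parallel weights $\lambda,\eta\in K$ span a line of $\sL(\cD_\Gamma)$ if and only if $\eta\in Z_\Gamma(\lambda)$. Consequently
\[
\pV(\Gamma)=|\sL(\cD_\Gamma)|,
\]
and the lines of $\sL(\cD_\Gamma)$ through a point $\overline\lambda\in\pV(\Gamma)$ sweep out $\bP(Z_\Gamma(\lambda))$.
\end{theorem}

\begin{proof}
The map $\xi\mapsto\xi(S)$ on $R\lambda+R\eta$ has kernel $(R\lambda+R\eta)\cap D_S$. This kernel is nonzero exactly when $[ij]_\eta=0$ for all $i,j\in S$. Every edge lies in a block, so this holds for all blocks exactly when $\eta\in Z_\Gamma(\lambda)$.
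\end{proof}

Thus a nonzero $\lambda\in K$ lies in $V^1_k(\Gamma,R)$ exactly when the lines of the complex through $\overline\lambda$ sweep out a space of dimension at least $k$. Together with Theorem~\ref{thm:decomp}, this completes the structure theorem.

\begin{corollary}
Over any field, $\pR^1$ is the union of the ruled varieties $|\sL(\cD_\Gamma)|$, for $\Gamma\in\cNP(\sG,R)$.
\end{corollary}

\section{The Hessian example}
\label{sec:hessian}

Let $R$ be algebraically closed of characteristic three. The Hessian arrangement consists of the twelve lines that join the nine flexes of a smooth complex plane cubic. The flexes and lines have the incidences of the affine plane $\bF_3^2$, and all other intersection points are double \cite[Example 6.30]{OT}. Put
\[
P=\{(1,0),\,(0,1),\,(1,1),\,(-1,1)\}\subset\bF_3^2,
\]
and label the affine line $\{w\mid p\cdot w=t\}$ by $(p,t)\in P\times\bF_3$. The nontrivial lines of the matroid are the nine sets
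\[
X_w=\{(p,\,p\cdot w)\mid p\in P\},\qquad w\in\bF_3^2.
\]
The trivial lines are the pairs inside the four parallel classes $S_p=\{p\}\times\bF_3$. Let $\Gamma$ be the graph whose blocks are the $S_p$. It is neighborly, and $\cX_\Gamma$ consists of all the $X_w$. Put $K=K(\Gamma,R)$.

We use two elementary facts.
\begin{itemize}
\item[(a)] A binary form of degree at most three that vanishes on $P$ is zero, since $P$ gives four distinct points of $\bP^1$.
\item[(b)] A polynomial of degree at most two in each variable is determined by its values at points with coordinates in $\bF_3$.
\end{itemize}

\subsection*{Weights as conics}
Write a ternary quadratic form over $R$ as
\[
Q=q+\ell z+cz^2,\qquad q=q_0x^2+q_1xy+q_2y^2,\qquad \ell=\ell_0x+\ell_1y.
\]
It defines the weight $(p,t)\mapsto q(p)+\ell(p)t+ct^2$. Evaluating forms at the points of a finite plane is the familiar construction of projective Reed--Muller codes.

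\begin{lemma}
\label{lem:conics}
This identifies the space of ternary quadratic forms with $K$.
\end{lemma}

\begin{proof}
The map is injective by (b) and (a). Each of $x^2$, $xy$, $y^2$ has sum zero over $P$. Hence so does the binary quadratic form $p\mapsto Q(p,p\cdot w)$, for each $w$, which says that $Q\in K$.

It remains to see that $\dim K\le6$. The space $K$ is the kernel of the map sending $\xi\in R^{12}$ to the function $w\mapsto\xi_{X_w}$. The image contains every function of $p\cdot w$, for each $p\in P$. With $w=(u,v)$, it therefore contains $1,u,v,u^2,v^2,(u+v)^2$. These six functions are independent by (b).
\end{proof}

\subsection*{The cubic threefold}

\begin{theorem}
\label{thm:hessian}
The variety $\pV(\Gamma)$ consists of the reducible conics through $[0:0:1]$. It is the irreducible cubic threefold
\begin{equation}
\label{eq:cubic}
q_0\ell_1^2-q_1\ell_0\ell_1+q_2\ell_0^2=0
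\end{equation}
in the four-dimensional projective space $c=0$. It is an irreducible component of $\pR^1$, and the only one not contained in a coordinate hyperplane.
\end{theorem}

\begin{proof}
Let $Q\ne0$ and $Q'=q'+\ell'z+c'z^2$ be in $K$. By (b), their weights are parallel on $S_p$ exactly when $(q(p),\ell(p),c)$ and $(q'(p),\ell'(p),c')$ are parallel. The three minors of this pair are values of binary forms of degree at most three. So by (a), $Q'\in Z_\Gamma(Q)$ if and only if
\[
q\ell'=q'\ell,\qquad cq'=c'q,\qquad c\ell'=c'\ell .
\]
If $c\ne0$, these equations make $Q'$ a multiple of $Q$. If $c=0$, they reduce to $c'=0$ and $q\ell'=q'\ell$, and there are three cases.
\begin{enumerate}
\item $\ell=0$. Then $Z_\Gamma(Q)$ is the three-dimensional space of all forms $q'$.
\item $\ell\ne0$ and $q=m\ell$ for a linear form $m$ in $x,y$. Then $Q=(z+m)\ell$, and $Z_\Gamma(Q)$ is the two-dimensional space of all $(z+m)\ell'$.
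\item $\ell\ne0$ and $\ell\nmid q$. Then $\ell$ divides $\ell'$, so $Q'$ is a multiple of $Q$.
\end{enumerate}
Thus $\pV(\Gamma)$ consists of the conics in cases (1) and (2). These are the reducible conics with $c=0$, and they are characterized by $q(\ell_1,-\ell_0)=0$, which is \eqref{eq:cubic}. That polynomial is irreducible, since it is a linear form in $q_0,q_1,q_2$ whose coefficients have no common factor.

For the last assertion, let $T$ be the open set of weights with no zero coordinate, and let $\lambda\in T$ be resonant. Every vertex then has a slope, as in the proof of Theorem~\ref{thm:graph}, and the slopes are not all equal. So $\Gamma_\lambda$ is a disjoint union of at least two complete graphs. It contains the trivial lines, and hence contains $\Gamma$. Each $X_w$ meets every $S_p$, so no $X_w$ is a clique of $\Gamma_\lambda$. Therefore $K(\Gamma_\lambda,R)=K$ and
\[
Z(\lambda)=Z_{\Gamma_\lambda}(\lambda)\subseteq Z_\Gamma(\lambda).
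\]
With \eqref{eq:easy}, this gives $\pR^1\cap\overline T=\pV(\Gamma)\cap\overline T$. This set is nonempty: it contains $(z+m)\ell$ whenever $\ell(p)\ne0$ and $m(p)\notin\bF_3$ for all $p\in P$.

An irreducible component of $\pR^1$ that lies in no coordinate hyperplane meets $\overline T$ in a dense subset. It is thus contained in the closed irreducible set $\pV(\Gamma)\subseteq\pR^1$, and so equals it. Any component containing $\pV(\Gamma)$ is of this kind.
\end{proof}

The proof also determines the ruling. By Theorem~\ref{thm:lines}, the complex $\sL(\cD_\Gamma)$ consists of all lines in the plane $c=\ell_0=\ell_1=0$, together with one pencil $\{(z+m)\ell'\}$ for each $m$. Differentiating \eqref{eq:cubic} shows that this plane is the singular locus. Every other point of the cubic lies on exactly one line of the complex.

\begin{remark}
Over $\mathbb C$, equation \eqref{eq:cubic} defines Perazzo's classical cubic threefold. Its description as the variety of singular conics through a point is noted in \cite{COCD}.
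\end{remark}

\end{document}
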